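# The disordered phase of the Widom–Rowlinson and continuum random-cluster models with non-integrable radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereudre and Houdebert conjectured that, when the radii have infinite $d$-th moment, the continuum random-cluster and Widom–Rowlinson models have only their trivial Poisson phases at large activity. We settle both conjectures in every dimension. There is a single critical activity $z_c\in(0,\infty]$ such that a non-trivial phase exists below $z_c$ and none exists above it. For a common radius law without an atom at $0$, we prove that $z_c<\infty$ if and only if $\liminf_{t\to\infty}\mathbb E[\min(R,t)^d]/\log t>0$. The conjectures therefore hold for all non-integrable power laws, but are false in general. The proof uses the geometric screening idea of Jahnel, Köppl, Steenbeck and Zass to obtain a Gibbs variational principle with no moment assumption.

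## 1. Introduction

### 1.1 The models

Fix $d\ge1$. Let $v_d$ be the volume of the unit ball and $\Lambda_L=[-L/2,L/2)^d$.

A *ball* $X=(x,R,i)$ is a closed ball $B(x,R)\subset\mathbb R^d$, $R\geq 0$, with a colour $i\in\{1,\dots,q\}$. A *configuration* $\omega$ is a set of balls with finitely many centres in each bounded set. We write $\omega_\Lambda$ for the balls centred in $\Lambda$, and use $+$ and $-$ for adding and removing balls. *Clusters* are the connected components of the intersection graph. Let $\mathcal A$ be the set of *admissible* configurations, in which balls of different colours are disjoint.

Let $Q_1,\dots,Q_q$ be arbitrary probability measures on $[0,\infty)$. Let $\alpha_i\in(0,1]$ with $\max_i\alpha_i=1$, and put $a=\sum_i\alpha_i$. Colour $i$ is *dominant* if $\alpha_i=1$. At activity $z>0$, let $\pi$ be the Poisson process with intensity
$$m=z\sum_i\alpha_i\,dx\otimes Q_i\otimes\delta_i ,$$
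and let $\pi_i$ be the law of its colour-$i$ part. We treat two models together, using a cluster weight $\theta$:

* **(WR)** the Widom–Rowlinson model, where $q\ge2$ and $\theta=1$;
* **(RC)** the continuum random-cluster model, where $q=1$ and $\theta>1$ is real.

In both cases $\theta a>1$.

For finite $\eta$, let $N(\eta)$ be its number of clusters. Let $N(\eta|\xi)$ be the number of clusters of $\eta+\xi$ that contain a ball of $\eta$, minus the number of clusters of $\xi$ that meet a ball of $\eta$. This is finite by (2.2) below. Put
$$w(\eta|\xi)=1_{\mathcal A}(\eta+\xi)\,\theta^{N(\eta|\xi)},\qquad Z_\Lambda(\xi)=\int w(\eta|\xi)\,\pi_\Lambda(d\eta),$$
and write $w(\eta)$ and $Z_\Lambda$ when $\xi=\emptyset$.

A probability measure $P$ is *Gibbs* if $P(\mathcal A)=1$ and, for each bounded $\Lambda$, the law of $\omega_\Lambda$ given $\omega_{\Lambda^c}=\xi$ is $w(\cdot|\xi)\pi_\Lambda/Z_\Lambda(\xi)$. These are the models of [DH15, DH19]. *Stationary* means invariant under all translations.

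A configuration is *covered* if the interiors of its balls cover $\mathbb R^d$, and *porous* otherwise. It is *polychromatic* if it has at least two colours, and *monochromatic* otherwise. A measure has one of these properties if almost every configuration has it.

Call $Q_i$ *non-integrable* if $\int R^dQ_i(dR)=\infty$. In that case $\pi_i$ is a covered Gibbs measure at every activity.

### 1.2 Previous results

For constant radii and $d\geq2$, the Widom–Rowlinson phase transition is classical [R71, CCK95]. Houdebert [H18] extended it to symmetric models with integrable radii. For non-integrable radii, the best results we know of are due to Dereudre and Houdebert.

* In (RC) with integer $\theta$, a non-Poisson stationary Gibbs measure exists for small $z$ [DH15, Theorem 2]. Non-integer $\theta$ was left open.
* In (WR), a polychromatic stationary Gibbs measure exists for small $z$ [DH19, Theorem 2].

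They made the following conjectures.

> **Conjecture RC** [DH15, Conjecture 1]. If $Q_1$ is non-integrable, then for large $z$ the Poisson process is the only stationary Gibbs measure of (RC).
>
> **Conjecture WR** [DH19, Section 3.3]. If some $Q_i$ is non-integrable, then for large $z$ every stationary Gibbs measure of (WR) is monochromatic.

They proved a weak version for symmetric (WR), where all $\alpha_i=1$ and $Q_i=Q$ [DH19, Theorem 3]. Assume
$$\int_1^\infty\exp\Big(-\int_1^uQ((r,\infty))\,dr\Big)du<\infty,\qquad Q(\{0\})<1/q. \tag{1.1}$$
Then, for large $z$, the free-boundary limit along the thin boxes $(-n,n]\times[0,k_n]^{d-1}$, with $k_n\to\infty$ and $k_n=o(\log n)$, is monochromatic. This concerns one limiting measure, and (1.1) forces even the first moment of $Q$ to be infinite. The authors regarded both conditions in (1.1) as technical.

### 1.3 New results

Define
$$\tau_Q(t)=\int\min(R,t)^d\,Q(dR),\qquad \kappa(Q)=\liminf_{t\to\infty}\frac{\tau_Q(t)}{\log t}\in[0,\infty].$$

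**Theorem 1.** *In both models, for every $d\geq1$ and all radius laws, there is $z_c\in(0,\infty]$ with the following properties.*

1. *For $z<z_c$ there is a porous stationary Gibbs measure. In (WR) it is polychromatic.*
2. *For $z>z_c$ the stationary Gibbs measures are exactly the mixtures of those $\pi_i$ for which $Q_i$ is non-integrable. The same holds for $\mathbb Z^d$-invariant Gibbs measures.*
3. *We have $z_c<\infty$ if and only if*
$$\kappa(Q_i)>0\ \text{ for every dominant } i,\qquad\text{and}\qquad \theta\sum_i\alpha_iQ_i(\{0\})<1. \tag{1.2}$$

*Moreover, $z_c\ge d/(v_d\kappa(Q_i))$ for every dominant $i$.*

Thus each conjecture holds exactly when (1.2) does. For example, take a common radius law $Q$ with $Q(\{0\})=0$.

* If $Q((t,\infty))\ge ct^{-d}$ for some $c>0$ and all large $t$, both conjectures are **true**.
* If $Q((t,\infty))\sim t^{-d}(\log t)^{-\beta}$ with $0<\beta\le1$, then $Q$ is non-integrable and $\kappa(Q)=0$. Both conjectures are **false**, and a non-trivial phase exists at every activity.

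Theorem 1 also gives non-uniqueness in non-integrable (RC) at small activity for every real $\theta>1$. It shows too that the atom condition in (1.1) is necessary for Conjecture WR.

The main tool is a variational principle. Let $I$ denote relative entropy and let $G_\Lambda=w\pi_\Lambda/Z_\Lambda$. Put
$$F_\Lambda(P)=I(P_\Lambda|G_\Lambda)-\log Z_\Lambda,\qquad F(P)=\lim_{L\to\infty}L^{-d}F_{\Lambda_L}(P).$$
The limit exists for stationary $P$ (Lemma 6). A *minimizer* is a stationary measure that minimizes $F$ among stationary measures.

**Theorem 2.** *In both models and for all radius laws, a porous stationary measure is Gibbs if and only if it is a minimizer.*

Porosity cannot be dropped. For $z<z_c$, the covered Gibbs measures are not minimizers, by Lemma 7 and (5.1).

In dimension one we compute the threshold.

**Theorem 3.** *Let $d=1$ and let $Q$ be non-integrable. Consider (RC) with $\vartheta=\theta$, or symmetric (WR) with $\vartheta=q$. With $H(t)=\int\min(2R,t)\,Q(dR)$,*
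$$z_c=\sup\Big\{z>0:\ z\int_0^\infty e^{-zH(t)}dt>\frac{\vartheta}{\vartheta-1}\Big\}.$$

For instance, $Q(2R>t)=1/(1+t)$ gives $z_c=\vartheta$. We make no claim about the phases at $z=z_c$.

### 1.4 Method

Jahnel, Köppl, Steenbeck and Zass [JKSZ24] proved a variational principle for the Asakura–Oosawa model with unbounded radii, assuming $\int e^{R^{d+\delta}}Q(dR)<\infty$ for some $\delta>0$. Their key idea is geometric screening. A distant ball that reaches the origin must swallow a large region. Stationarity places an obstacle in that region, so no such ball exists.

We use uncovered points, or centres of another colour, as the obstacles. For porous measures this replaces every moment assumption and leads to Theorem 2. A thinning inequality then gives a single threshold (Section 5). A multiscale count of the uncovered region shows that the threshold is finite under (1.2) (Section 6).

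The ideas of distinguishing phases by their entropy, and of using two colours to localize the interaction, come from [DH15, DH19].

We use the Mecke formula [LP17], the ergodic theorem and standard properties of relative entropy. We also use [GZ93, Proposition 2.6]: among stationary measures, the sublevel sets of the specific entropy relative to a marked Poisson process are compact for *local convergence*, meaning convergence of the expectations of all bounded measurable local functions.

## 2. Screening

The triangle inequality gives the following fact, for $s,t>0$:
$$\text{a ball centred at $y$, $|y|\ge t+s$, that meets $B(0,t)$ contains } B\big((t+s)y/|y|,\,s\big). \tag{2.1}$$

Let $k(X,\omega)$ be the number of clusters of $\omega$ that meet $X$. Take $s=1$ in (2.1). Balls from different clusters are disjoint, so comparing volumes gives, as in [DH15],
$$k(X,\omega)\le|\omega_{B(0,t+1)}|+(t+2)^d\qquad\text{if }X\subset B(0,t). \tag{2.2}$$

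Put $\lambda(X,\omega)=1_{\mathcal A}(\omega+X)\theta^{1-k(X,\omega)}\le\theta$. Then $w(\eta+X|\xi)=w(\eta|\xi)\lambda(X,\eta+\xi)$. A measure $P$ carried by $\mathcal A$ is Gibbs if and only if it satisfies the Georgii–Nguyen–Zessin equation [NZ79]
$$\mathbb E_P\sum_{X\in\omega}h(X,\omega-X)=\mathbb E_P\int h(X,\omega)\lambda(X,\omega)\,m(dX)\qquad\text{for all measurable }h\ge0. \tag{2.3}$$
Indeed, a Gibbs measure satisfies (2.3) by Mecke's formula. Conversely, iterating (2.3) gives
$$\mathbb E_P\,g(\omega_\Lambda,\omega_{\Lambda^c})=e^{za|\Lambda|}\,\mathbb E_P\Big[1_{\{\omega_\Lambda=\emptyset\}}\int g(\eta,\omega)w(\eta|\omega)\pi_\Lambda(d\eta)\Big]$$
for $g\geq0$, which identifies the conditional laws.

Let $\mathcal S_t$ be the event that each ball $B(y,t)$ with $|y|=2t$ contains centres of two different colours. It depends only on $\omega_{B(0,3t)}$. By (2.1) with $s=t$,
$$\omega\in\mathcal A\cap\mathcal S_t\ \Longrightarrow\ \text{no ball of $\omega$ centred outside $B(0,2t)$ meets $B(0,t)$.} \tag{2.4}$$

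**Lemma 4 (screening).** *Under any stationary $P$, the following hold almost surely.*

(a) *If $\omega$ is porous, each bounded set meets finitely many balls. Also, for each $\varepsilon\in(0,1)$ and all large $L$, no ball centred outside $\Lambda_L$ meets $\Lambda_{(1-\varepsilon)L}$.*

(b) *If $\omega$ is polychromatic, then $\omega\in\mathcal S_t$ for all large $t$.*

*Proof.* Let $V$ be a stationary random closed set and $D(x)=\operatorname{dist}(x,V)$. We claim that $D(x)=o(|x|)$ almost surely on $\{V\ne\emptyset\}$.

By the ergodic theorem, for each integer $j$ the volume fraction of $\{D>j\}$ in $B(0,L)$ converges to $P(D(0)>j\mid\mathcal I)$, where $\mathcal I$ is the invariant $\sigma$-field. On $\{V\neq\emptyset\}$ this limit tends to $0$ as $j\to\infty$.

Suppose that $|x_n|\to\infty$ and $D(x_n)\ge2\varepsilon|x_n|$ for some $\varepsilon\in(0,1)$. Then $D\ge\varepsilon|x_n|$ on $B(x_n,\varepsilon|x_n|)$, which fills a fraction $(\varepsilon/2)^d$ of $B(0,2|x_n|)$. This is a contradiction, and the claim follows.

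For (a), let $V$ be the complement of the union of the open balls. Each ball of $\omega$ satisfies $R\le D(x)=o(|x|)$. A point $x\notin\Lambda_L$ is at distance at least $\varepsilon\|x\|_\infty$ from $\Lambda_{(1-\varepsilon)L}$. Both assertions follow.

For (b), apply the claim to the set of centres of each colour. ∎

A covered configuration is a single infinite cluster, because $\mathbb R^d$ is connected. If it is admissible, it is therefore monochromatic.

**Lemma 5.** *The covered Gibbs measures are exactly the mixtures of those $\pi_i$ for which $Q_i$ is non-integrable. A stationary Gibbs measure conditioned on a translation-invariant event of positive probability is Gibbs.*

*Proof.* If $Q_i$ is non-integrable, then under $\pi_i$ each bounded set lies in the interior of infinitely many balls. If $Q_i$ is integrable, the origin is uncovered with positive probability.

If $\xi$ is covered and has colour $i$, then $w(\eta|\xi)$ is the indicator that all balls of $\eta$ have colour $i$. Hence $\pi_i$ is a covered Gibbs measure when $Q_i$ is non-integrable.

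Conversely, let $P$ be a covered Gibbs measure. The event $\omega_\Lambda=\emptyset$ has positive conditional probability given $\omega_{\Lambda^c}$, so $\omega_{\Lambda^c}$ is almost surely covered. Given that its colour is $i$, the law of $\omega_\Lambda$ is $(\pi_i)_\Lambda$. This holds for all $\Lambda$, so $P$ is a mixture of the covered $\pi_i$.

Finally, an invariant event agrees almost surely with a tail event. To see this, approximate it by local events with summable errors, translate these to infinity, and take the limsup. Conditioning on a tail event preserves the Gibbs property. ∎

## 3. The free energy

Put $b=(\theta-1)za$, and let $\pi^\theta$ be the Poisson process with intensity $\theta m$. Since $w(\eta)\le\theta^{|\eta|}$,
$$F_\Lambda(P)\ge I(P_\Lambda|\pi^\theta_\Lambda)-b|\Lambda|\ge-b|\Lambda|. \tag{3.1}$$
Finite entropy relative to a Poisson process implies $\mathbb E_P|\omega_\Lambda|<\infty$. So $F_\Lambda(P)$ is finite exactly when $P_\Lambda(\mathcal A)=1$ and $I(P_\Lambda|\pi_\Lambda)<\infty$. In that case
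$$F_\Lambda(P)=I(P_\Lambda|\pi_\Lambda)-(\log\theta)\,\mathbb E_PN(\omega_\Lambda). \tag{3.2}$$
Entropy relative to a product measure is superadditive, and $N$ is subadditive. Therefore
$$F_{\Lambda\cup\Lambda'}\ge F_\Lambda+F_{\Lambda'}\qquad\text{for disjoint }\Lambda,\Lambda'. \tag{3.3}$$

Call a ball *confined* to $\Lambda_L$ if it is contained in $\Lambda_L$. Let
$$Z_L^\circ=\int w(\eta)\,1\{\text{all balls of $\eta$ are confined to }\Lambda_L\}\,\pi_{\Lambda_L}(d\eta).$$

**Lemma 6.**

(a) *For stationary $P$, $F(P)$ exists and equals $\sup_LL^{-d}F_{\Lambda_L}(P)$. The functional $F$ is affine and attains its finite minimum, which we denote by $-p$.*

(b) *If $P'$ is $\ell\mathbb Z^d$-invariant and $\bar P'$ is the average of its translates over $\Lambda_\ell$, then*
$$F(\bar P')\le\liminf_{n\to\infty,\ n\text{ odd}}(n\ell)^{-d}F_{\Lambda_{n\ell}}(P').$$

(c) *For all $\ell$ and $L$, $\ \ell^{-d}\log Z^\circ_\ell\le p\le L^{-d}\log Z_{\Lambda_L}$. Both bounds converge to $p$.*

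*Proof.* (a) Pack $\Lambda_L$ with translates of $\Lambda_\ell$. Then (3.1) and (3.3) give $\liminf_L L^{-d}F_{\Lambda_L}\ge\ell^{-d}F_{\Lambda_\ell}$, which proves the first assertion.

The functional $F_\Lambda$ is convex, and on mixtures of two measures it fails to be affine by at most $\log2$. Hence $F$ is affine.

As a supremum of lower semicontinuous functionals, $F$ is lower semicontinuous. Its sublevel sets are compact by (3.1) and [GZ93]. Finally, $F(\delta_\emptyset)=za<\infty$.

(b) For $x\in\Lambda_\ell$, (3.1) and (3.3) give
$$F_{\Lambda_{(n-2)\ell}+x}(P')\le F_{\Lambda_{n\ell}}(P')+b\ell^d\big(n^d-(n-2)^d\big).$$
Average over $x$ and use convexity.

(c) The upper bound follows from (a) and $F_\Lambda\ge-\log Z_\Lambda$.

For the lower bound, condition $G_{\Lambda_\ell}$ on all balls being confined, and place independent copies in the cubes $\Lambda_\ell+\ell j$, $j\in\mathbb Z^d$. The resulting measure $P'$ has $F_{\Lambda_{n\ell}}(P')=-n^d\log Z_\ell^\circ$ for odd $n$. Now apply (b).

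Let $m_L$ be the $m$-measure of the non-confined balls centred in $\Lambda_L$. By dominated convergence, $m_L=o(L^d)$. Since $w(\eta+\eta')\le w(\eta)\theta^{|\eta'|}$,
$$Z_L^\circ\le Z_{\Lambda_L}\le e^{\theta m_L}Z_L^\circ. \tag{3.4}$$
This proves convergence. ∎

By affinity, a minimizer conditioned on an invariant event of positive probability is again a minimizer.

Define the *excess pressure*
$$\varphi(z)=p+z(a-1)=\lim_{L\to\infty}L^{-d}\log\Xi_L-z,$$
where
$$\Xi_L=e^{zaL^d}Z_{\Lambda_L}=\sum_{n\ge0}\frac1{n!}\int w(X_1+\dots+X_n)\,m(dX_1)\cdots m(dX_n)$$
and the centres range over $\Lambda_L$. For dominant $i$, (3.2) gives $F(\pi_i)\le z(a-1)$. Hence $\varphi\ge0$.

**Lemma 7.** *Every covered stationary $P$ satisfies $F(P)\ge z(a-1)$. In (WR) the same holds for every monochromatic stationary $P$, with equality only for mixtures of dominant $\pi_i$.*

*Proof.* Assume $F(P)<\infty$. In (WR) a covered $P$ is then monochromatic. By affinity we may assume that only colour $i$ occurs. Then
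$$F(P)=z(a-\alpha_i)+\sup_LL^{-d}I\big(P_{\Lambda_L}\big|(\pi_i)_{\Lambda_L}\big),$$
which gives both claims.

In (RC) we have $a=1$. By (3.2), it suffices to show $\mathbb E_PN(\omega_{\Lambda_L})=o(L^d)$ along odd integers $L$. Let $s(X,\eta)$ be the size of the cluster of $X$ in $\eta$, so that $N(\eta)=\sum_{X\in\eta}1/s(X,\eta)$. Dividing $\Lambda_L$ into unit cubes gives, for every $t\geq1$,
$$\limsup_LL^{-d}\,\mathbb E_PN(\omega_{\Lambda_L})\le\mathbb E_P\sum_{X\in\omega_{\Lambda_1}}\frac1{s(X,\omega_{\Lambda_t})}.$$
Since $\omega$ is one infinite cluster, the right side tends to $0$ as $t\to\infty$, by dominated convergence. ∎

The next lemma is the source of the counterexamples. One defect in each cube of side $t$ gains entropy about $d\log t$, and costs at most about $zv_d\tau_{Q_i}(t)$.

**Lemma 8.** *We have $\varphi(z)>0$ for all small $z$. We also have $\varphi(z)>0$ whenever $zv_d\kappa(Q_i)<d$ for some dominant $i$.*

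*Proof.* Let $z\mu_\ell$ be the $m$-measure of the balls confined to $\Lambda_\ell$. Since $\mu_\ell/\ell^d\to a$, we can fix $\ell$ with $\theta\mu_\ell>\ell^d$. Keeping only configurations with at most one ball in Lemma 6(c) gives
$$\varphi(z)\ge\ell^{-d}\log(1+\theta z\mu_\ell)-z.$$
This is positive for small $z$.

For the second claim, fix $r>0$ with $Q_j([0,r])>0$ for all $j$, and let $t>4r$. Divide $\Lambda_{nt}$ into $n^d$ cubes of side $t$. A *defect set* $T$ consists of one ball per cube, with radius at most $r$ and centre in the concentric cube of side $t/2$. These balls are pairwise disjoint.

In (WR), give $T$ a fixed colour $j\ne i$, and keep only the configurations made of $T$ and colour-$i$ balls avoiding $T$. Put $\beta=\alpha_jQ_j([0,r])$.

In (RC), use
$$\theta^{N(\eta)}\ge\sum_{T\subset\{\text{isolated balls of }\eta\}}(\theta-1)^{|T|},$$
keep only defect sets, and apply Mecke's formula. Put $\beta=(\theta-1)Q_1([0,r])$.

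In both cases, the colour-$i$ balls that are centred in $\Lambda_{nt}$ and meet a given $T$ have $m$-measure at most $zn^d\chi(t)$, where
$$\chi(t)=\int\min\big(t^d,v_d(R+r)^d\big)\,Q_i(dR).$$
Therefore
$$\Xi_{nt}\ge\big(z\beta(t/2)^d\big)^{n^d}\exp\big(z(nt)^d-zn^d\chi(t)\big),$$
and so
$$t^d\varphi(z)\ge d\log t-z\chi(t)+\log(z\beta2^{-d}).$$

Minkowski's inequality gives $\chi(t)\le v_d\big(\tau_{Q_i}(v_d^{-1/d}t)^{1/d}+r\big)^d$. Hence $\liminf_t \chi(t)/\log t\le v_d\kappa(Q_i)$, and the lower bound is positive for a suitable $t$. ∎

**Corollary 9.**

(a) *In (WR), every porous minimizer is polychromatic.*

(b) *A porous minimizer exists if $\varphi(z)>0$. One also exists if some porous stationary $P$ has $F(P)\le z(a-1)$.*

*Proof.* (a) Otherwise, conditioning gives a porous monochromatic minimizer. By Lemma 7 and $\varphi\geq0$, we then have $\varphi(z)=0$, and this minimizer is a mixture of dominant $\pi_i$. By Lemma 8, $\kappa(Q_i)>0$ for all dominant $i$. So these $\pi_i$ are covered, a contradiction.

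(b) If $\varphi(z)>0$, then by Lemma 7 no minimizer has a covered part. If $\varphi(z)=0$, the given $P$ is itself a minimizer. ∎

## 4. Proof of Theorem 2

### 4.1 Porous Gibbs measures are minimizers

Let $P$ be a porous stationary Gibbs measure, and let $\Lambda=\Lambda_L$. Since $w(\eta|\xi)\le w(\eta)$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}=\xi$ has density at most $Z_\Lambda/Z_\Lambda(\xi)$ with respect to $G_\Lambda$. By convexity of relative entropy,
$$F_\Lambda(P)\le-\mathbb E_P\log Z_\Lambda(\omega_{\Lambda^c}).$$

For admissible $\xi$ we always have $Z_\Lambda(\xi)\ge e^{-zaL^d}$. If no ball of $\xi$ meets $\Lambda_{(1-\varepsilon)L}$, then also
$$Z_\Lambda(\xi)\ge e^{-zaL^d(1-(1-\varepsilon)^d)}Z^\circ_{(1-\varepsilon)L}.$$
By Lemma 4(a), this case has probability tending to one. Lemma 6(c) now gives
$$F(P)\le za\big(1-(1-\varepsilon)^d\big)-(1-\varepsilon)^dp.$$
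Letting $\varepsilon\downarrow0$ yields $F(P)\le-p$.

### 4.2 Porous minimizers are Gibbs

Let $P$ be a porous minimizer. It is carried by $\mathcal A$, and in (WR) it is polychromatic by Corollary 9. We prove (2.3) as two inequalities, one by adding balls and one by removing them.

**Setup.** Fix an integer $r\ge1$ and let
$$Y=\{(X,\omega):|x|\le r,\ R\le r,\ |\omega_{B(0,2r+1)}|\le r\}.$$
Define two measures on $Y$ by
$$M(T)=(m\otimes P)(T),\qquad C(T)=\mathbb E_P\sum_{X\in\omega}1_T(X,\omega-X).$$
Both are finite, since the sum has at most $r+1$ non-zero terms. The sets $Y$ exhaust all pairs as $r\to\infty$, so it suffices to prove $C=\lambda M$.

By (2.2), the function $u(X,\omega)=(1-k(X,\omega))\log\theta$ is bounded on $Y$.

For an integer $\ell\ge7(2r+1)$, put $W=\Lambda_\ell$ and $\eta=\omega_W$. Let $\mathcal G_\ell$ be the $\sigma$-field on $Y$ generated by $(X,\eta)$. Let $f$ be a finite version of $dP_W/d\pi_W$.

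By Mecke's formula, on $\mathcal G_\ell$ the measures $M$ and $C$ have densities $f(\eta)$ and $f(\eta+X)$ with respect to $m\otimes\pi_W$. Put
$$\lambda_\ell=f(\eta+X)/f(\eta)\in[0,\infty],$$
which is defined $(M+C)$-almost everywhere.

Define $U_\ell\in\mathcal G_\ell$ by
$$U_\ell=Y\ \text{ in (RC)},\qquad U_\ell=Y\cap\{\eta+X\in\mathcal A,\ \omega\in\mathcal S_{\ell/7}\}\ \text{ in (WR)}.$$
By (2.4), if $\omega\in\mathcal A$ and $(X,\omega)\in U_\ell$, then $\omega+X\in\mathcal A$. By Lemma 4(b), $1_{U_\ell}\to1_{\mathcal A}(\omega+X)$ $M$-almost everywhere.

We will show that
$$\log\lambda_\ell\ge M[u|\mathcal G_\ell]\quad M\text{-a.e. on }U_\ell,\qquad\quad\log\lambda_\ell\le C[u|\mathcal G_\ell]\quad C\text{-a.e.}, \tag{4.1}$$
where the brackets denote conditional expectations.

**Step 1: two perturbations.** Fix $K>1$ and a set $T\in\mathcal G_\ell$ on which $f(\eta)\le K$ and $f(\eta+X)\le K$. For small $\varepsilon>0$, consider one of the following Markov kernels on configurations in $W$.

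* *Birth.* Assume $T\subset U_\ell\cap\{f(\eta)\ge1/K\}$. Add one ball according to the sub-probability measure $\varepsilon1_T(X,\eta)m(dX)$, and otherwise do nothing. Set $\sigma=1$, $\mu=M$ and $J(X,\eta)=1_Tf(\eta)$.
* *Death.* Assume $T\subset\{f(\eta+X)\ge1/K\}$. Remove at most one ball, choosing $X\in\eta$ with probability $\varepsilon1_T(X,\eta-X)$. Set $\sigma=-1$, $\mu=C$ and $J(X,\eta)=1_Tf(\eta+X)$.

By Mecke's formula, the kernel changes the density $f$ into
$$f_\varepsilon=f+\sigma\varepsilon h,\qquad h(\eta)=\sum_{X\in\eta}J(X,\eta-X)-\int J(X,\eta)\,m(dX).$$
The function $h$ is bounded and vanishes where $f>K$.

Apply the kernel independently in every cube $W_j=W+\ell j$, $j\in\mathbb Z^d$, and call the resulting measure $P'$. Each added or removed ball lies inside its own cube, so these balls are pairwise disjoint. Together with the property of $U_\ell$ above, this shows $P'(\mathcal A)=1$.

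**Step 2: entropy.** Let $\Lambda=\Lambda_{n\ell}$ with $n$ odd. We have
$$I(P_\Lambda|\pi_\Lambda)=n^dI(P_W|\pi_W)+I\Big(P_\Lambda\Big|\bigotimes_{W_j\subset\Lambda}P_{W_j}\Big),$$
and likewise for $P'$. By data processing, the last term does not increase under a product of kernels. Hence
$$I(P'_\Lambda|\pi_\Lambda)-I(P_\Lambda|\pi_\Lambda)\le n^d\int(f_\varepsilon\log f_\varepsilon-f\log f)\,d\pi_W. \tag{4.2}$$

**Step 3: clusters.** Adding a ball disjoint from $X$ cannot increase $k(X,\cdot)$. Let $\xi$ be finite and let $X_j$ be pairwise disjoint balls. Adding or removing them one at a time gives, respectively,
$$N\Big(\xi+\sum_jX_j\Big)-N(\xi)\ge\sum_j\big(1-k(X_j,\xi)\big),$$
$$N\Big(\xi-\sum_jX_j\Big)-N(\xi)\ge-\sum_j\big(1-k(X_j,\xi-X_j)\big).$$
By stationarity,
$$\mathbb E_{P'}N(\omega_\Lambda)-\mathbb E_PN(\omega_\Lambda)\ge\sigma\varepsilon\sum_{W_j\subset\Lambda}\int_T\big(1-k(X,\omega_{\Lambda-\ell j})\big)\,d\mu.$$

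By Lemma 4(a), for $\mu$-almost every $(X,\omega)$ only finitely many balls meet $X$. Any two of them in the same cluster are joined by a finite path. So $k(X,\omega_\Delta)=k(X,\omega)$ for every $\Delta$ containing a sufficiently large ball around the origin.

Only $o(n^d)$ cubes lie within any fixed distance of $\partial\Lambda$. Bounded convergence, justified by (2.2), therefore gives
$$(\log\theta)\big(\mathbb E_{P'}N(\omega_\Lambda)-\mathbb E_PN(\omega_\Lambda)\big)\ge\sigma\varepsilon n^d\int_Tu\,d\mu-o(n^d). \tag{4.3}$$

**Step 4: first variation.** Since $F(\bar P')\ge F(P)$, Lemma 6(b), (3.2), (4.2) and (4.3) give
$$\frac1\varepsilon\int(f_\varepsilon\log f_\varepsilon-f\log f)\,d\pi_W\ge\sigma\int_Tu\,d\mu.$$
By convexity, the difference quotients decrease pointwise to $\sigma h(1+\log f)$ as $\varepsilon\downarrow0$. They are bounded for each fixed $\varepsilon$, so monotone convergence applies.

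The function $\sigma h$ is a gain term minus a loss term. Both are bounded, supported in $\{f\le K\}$, and have the same integral. The loss term is supported in $\{f\ge1/K\}$. So the limiting integral is well defined in $[-\infty,\infty)$, and by Mecke's formula it equals $\sigma\int_T\log\lambda_\ell\,d\mu$. Thus
$$\sigma\int_T(\log\lambda_\ell-u)\,d\mu\ge0.$$
We have $f(\eta)>0$ $M$-almost everywhere and $f(\eta+X)>0$ $C$-almost everywhere. Since $T$ and $K$ are arbitrary subject to the conditions of Step 1, (4.1) follows.

**Step 5: conclusion.** Let $T\in\mathcal G_{\ell_0}$ and $\ell\ge\ell_0$. By (4.1),
$$C(T)\ge\int_T\lambda_\ell\,dM\ge\int_{T\cap U_\ell}e^{M[u|\mathcal G_\ell]}\,dM,\qquad M(T)\ge\int_T\lambda_\ell^{-1}dC\ge\int_Te^{-C[u|\mathcal G_\ell]}\,dC.$$
Let $\ell\to\infty$. Bounded martingale convergence and the monotone class theorem give
$$1_{\mathcal A}(\omega+X)\,e^uM\le C\le e^uM$$
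as measures on $Y$. Since $C$ is carried by $\{\omega+X\in\mathcal A\}$, we obtain $C=\lambda M$. ∎

## 5. A single threshold

Let $T_sP$ be the law obtained from $P$ by keeping each ball independently with probability $s\in(0,1)$. In this section a superscript indicates the activity.

**Lemma 10.** *For stationary $P$, $\ F^{sz}(T_sP)\le sF^z(P)$.*

*Proof.* Assume $F^z(P)<\infty$. We first show that
$$I(T_sP_\Lambda|\pi^{sz}_\Lambda)\le sI(P_\Lambda|\pi^z_\Lambda).$$
This is a point-process form of Yu's thinning lemma [Y09], and the argument is that of Han's inequality.

Give each ball an independent uniform label in $\{1,\dots,n\}$. This splits $\omega_\Lambda$ into exchangeable parts $\eta_1,\dots,\eta_n$, which are independent under $\pi^z$. Let $I_k$ be the relative entropy of the law of $(\eta_1,\dots,\eta_k)$ under $P$ with respect to its law under $\pi^z$. Then $I_0=0$ and $I_n=I(P_\Lambda|\pi^z_\Lambda)$. The increments
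$$I_{k+1}-I_k=\mathbb E\,I\big(\operatorname{Law}(\eta_{k+1}\mid\eta_1,\dots,\eta_k)\,\big|\,\pi_\Lambda^{z/n}\big)$$
are nondecreasing in $k$, by exchangeability and convexity. Hence $I_k\le(k/n)I_n$.

Superposing the first $k$ parts proves the inequality for $s=k/n$. Lower semicontinuity of relative entropy extends it to all $s$.

Next, choose one ball in each cluster of $\omega_\Lambda$. The chosen balls that survive lie in distinct clusters, so $\mathbb E_{T_sP}N(\omega_\Lambda)\ge s\,\mathbb E_PN(\omega_\Lambda)$. Thinning preserves $\mathcal A$, and (3.2) completes the proof. ∎

**Proposition 11.** *If a porous stationary Gibbs measure exists at activity $z$, then $\varphi(sz)>0$ for every $s\in(0,1)$.*

*Proof.* Let $P$ be such a measure, and suppose $\varphi(sz)=0$. By Theorem 2, $F^z(P)\le z(a-1)$. By Lemma 10, the porous measure $T_sP$ is then a minimizer at activity $sz$. By Theorem 2 again, it is Gibbs at that activity.

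Let $n(X,\omega)$ be the number of balls of $\omega$ meeting $X$, which is finite by Lemma 4. Let $D$ be a set of balls with $m(D)<\infty$, where $m$ is the intensity at activity $z$. We compute the mean number of isolated balls in $D$ after thinning in two ways, using (2.3) for $P$ and then for $T_sP$:
$$s\,\mathbb E_P\int_D\lambda(X,\omega)(1-s)^{n(X,\omega)}m(dX)=s\theta\,\mathbb E_P\int_D(1-s)^{n(X,\omega)}m(dX).$$
Since $\lambda\le\theta$, it follows that $\lambda=\theta$ almost everywhere for $m\otimes P$.

Take a dominant colour $i$. Since $\varphi(sz)=0$, Lemma 8 shows that $Q_i$ has unbounded support. In (WR), $\omega$ almost surely contains a ball of another colour, by Corollary 9(a). In (RC), $\omega$ contains a ball with positive probability, because $\delta_\emptyset$ is not Gibbs. The colour-$i$ balls meeting that ball have positive $m$-measure and satisfy $\lambda<\theta$. This is a contradiction. ∎

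Define
$$z_c=\sup\{z:\text{ a porous stationary Gibbs measure exists at activity }z\}.$$
By Corollary 9(b) and Theorem 2, such a measure exists whenever $\varphi(z)>0$. Together with Proposition 11, this gives
$$\varphi(z)>0\ \text{ for }z<z_c,\qquad\varphi(z)=0\ \text{ for }z>z_c. \tag{5.1}$$

**Proof of Theorem 1, except for the sufficiency of (1.2).** Lemma 8 gives $z_c>0$, and $z_c\ge d/(v_d\kappa(Q_i))$ for dominant $i$. Part 1 follows from (5.1), Corollary 9 and Theorem 2.

For $z>z_c$, Lemma 5 shows that every stationary Gibbs measure is covered, and hence is a mixture of the stated form. If $P$ is only $\mathbb Z^d$-invariant, the average of its translates over $\Lambda_1$ is a stationary Gibbs measure. That average is covered, so $P$ is covered and Lemma 5 applies. This proves part 2.

If $\kappa(Q_i)=0$ for a dominant $i$, the lower bound gives $z_c=\infty$.

Finally, put $a_0=\sum_i\alpha_iQ_i(\{0\})$ and suppose $\theta a_0\ge1$. The Poisson process with intensity $\theta1_{\{R=0\}}m$ is porous. By (3.2), its free energy is $z(a-\theta a_0)\le z(a-1)$. Corollary 9(b) and Theorem 2 then give a porous stationary Gibbs measure at every activity, so $z_c=\infty$. ∎

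## 6. Large activity

By (5.1), the following proposition completes the proof of Theorem 1.

**Proposition 12.** *If (1.2) holds, then $\varphi(z)=0$ for all large $z$.*

*Proof.* Choose $\rho>0$ so small that
$$c_0:=1-\theta\sum_i\alpha_iQ_i([0,\rho))>0,$$
and put $\delta=\rho/\sqrt d$. Define
$$g_i(t)=1-\alpha_iQ_i([0,t+\rho)),\qquad\Gamma_i(t)=\int_0^tg_i(3u)\,u^{d-1}du.$$
Each $g_i$ is positive and nonincreasing.

If $i$ is not dominant, then $g_i\ge1-\alpha_i>0$. If $i$ is dominant, then $g_i(3u)\ge Q_i((4u,\infty))$ for $u\ge\rho$, and so
$$d\,\Gamma_i(t)\ge4^{-d}\tau_{Q_i}(4t)-\rho^d.$$
In both cases $\liminf_t\Gamma_i(t)/\log t>0$. Hence there is $\gamma>0$ with
$$\Gamma_i(2^j\delta/4)\ge\gamma(j+1)\qquad\text{for all $i$ and all }j\ge0. \tag{6.1}$$

**Step 1: patterns.** Let $\Lambda$ be a closed cube of side $L=2^n\delta$. Divide it into closed *cells* of side $\delta$, which have diameter $\rho$.

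Let $\eta$ be an admissible configuration centred in $\Lambda$. A cell is *good* if it is contained in a single ball of $\eta$, and *bad* otherwise. A good cell takes the colour of any ball containing it. By admissibility this colour is well defined, and intersecting good cells have the same colour.

Starting from $\Lambda$, repeatedly split into $2^d$ equal subcubes each cube that contains a bad cell and is not itself a cell. Call the final cubes *leaves*. A leaf is either a bad cell or a union of good cells of one colour. The *pattern* $\Pi$ of $\eta$ is this partition, with each leaf labelled by its colour or as bad. Let $|\Pi|$ be the number of leaves.

A splitting tree with $k$ leaves has at most $2k$ vertices, and their number is determined by $k$. The tree is determined by recording, in depth-first order, which vertices are leaves. Hence
$$\#\{\Pi:|\Pi|=k\}\le\big(4(q+1)\big)^k. \tag{6.2}$$

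**Step 2: the weight of a pattern.** Fix a pattern that occurs, and let $S$ be the union of its bad cells. If $S=\emptyset$, then $\eta$ is one cluster. These patterns together contribute at most $q\theta e^{zL^d}$ to $\Xi_L$.

Now suppose $S\ne\emptyset$, and put $D(x)=\operatorname{dist}(x,S)$. Let $U_i$ be the part of $\Lambda\setminus S$ with colour $i$. The colour is locally constant on $\Lambda\setminus S$. Every configuration $\eta$ with pattern $\Pi$ has the following properties.

* A ball centred at $x$ has radius less than $D(x)+\rho$, since otherwise it would contain a bad cell.
* A ball centred in $U_i$ has colour $i$.
* All balls centred in one good leaf lie in one cluster. Hence $N(\eta)\le|\Pi|+|\eta_S|$.

Summing the exponential series over the balls allowed by the first two properties, we find that $\Pi$ contributes at most
$$\theta^{|\Pi|}\exp\big(zL^d-z\,\mathcal E(\Pi)\big) \tag{6.3}$$
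to $\Xi_L$, where
$$\mathcal E(\Pi)=c_0|S|+\sum_i\int_{U_i}g_i(D(x))\,dx.$$

**Step 3: the cost is proportional to the number of leaves.** We show that
$$\mathcal E(\Pi)\ge c|\Pi|, \tag{6.4}$$
with $c>0$ independent of $n$, $z$ and $\Pi$. Each bad leaf contributes $c_0\delta^d$, so it remains to treat the good leaves.

Fix a colour $i$. Let $\nu_j$ be the number of leaves of colour $i$ and side $s_j=2^j\delta$. Put
$$A(u)=\{x\in U_i:u\le D(x)\le3u\}.$$
We claim that, for a constant $c_d>0$ depending only on $d$,
$$|A(u)|\ge c_d\,u^d\,\nu_j\qquad\text{whenever }0<u\le s_j/4. \tag{6.5}$$

Let $x$ be the centre of such a leaf. The interior of the leaf avoids $S$, and its parent contains a bad cell. Hence $s_j/2\le D(x)\le2\sqrt d\,s_j$.

On the segment from $x$ to a nearest point of $S$, choose $y$ with $D(y)=2u$. The convex set $B(y,u)\cap\Lambda$ avoids $S$ and is joined to $x$ by a segment in $\Lambda\setminus S$. It therefore has colour $i$ and is contained in $A(u)$.

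This set has volume at least $2^{-d}v_du^d$, and it lies in $B(x,3\sqrt d\,s_j)$. Any point is within distance $3\sqrt d\,s_j$ of the centres of at most $(7\sqrt d)^d$ leaves of side $s_j$. Summing over the leaves proves (6.5).

For $t>0$ we have $\int_0^\infty1\{u\le t\le3u\}\,du/u=\log3$. Since $g_i$ is nonincreasing, (6.5) gives
$$(\log3)\int_{U_i}g_i(D(x))\,dx\ \ge\ \int_0^\infty g_i(3u)|A(u)|\frac{du}u\ \ge\ c_d\int_0^\infty g_i(3u)u^{d-1}\max_{j:\,s_j\ge4u}\nu_j\;du.$$

For each integer $h$ with $1\le h\le\max_j\nu_j$, let $j(h)=\max\{j:\nu_j\ge h\}$. The last integral equals $\sum_h\Gamma_i(s_{j(h)}/4)$. By (6.1), it is at least
$$\gamma\sum_h\big(j(h)+1\big)\ \ge\ \gamma\sum_h\#\{j:\nu_j\ge h\}\ =\ \gamma\sum_j\nu_j.$$
Summing over colours proves (6.4), with $c=\min(c_0\delta^d,\ c_d\gamma/\log3)$.

**Step 4: summation.** By (6.2)–(6.4),
$$\Xi_L\le e^{zL^d}\Big(q\theta+\sum_{k\ge1}\big(4(q+1)\theta e^{-cz}\big)^k\Big).$$
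For $z>c^{-1}\log(4(q+1)\theta)$, the bracket is finite and independent of $n$. Letting $n\to\infty$ gives $\varphi(z)\le0$, hence $\varphi(z)=0$. ∎

## 7. Proof of Theorem 3

We use a renewal computation; renewal arguments for this model also appear in [DH19].

In symmetric (WR), summing over colourings gives the weight $q^N$. So in both models
$$\varphi(z)=\lim_{L\to\infty}L^{-1}\log\mathbb E\,\vartheta^N,$$
where the expectation is over a Poisson process of intervals with intensity $z\,dx\otimes Q$ and centres in $[0,L]$.

We may instead take the intervals whose left endpoints lie in $[0,L]$. Indeed, both families contain the intervals confined to $[0,L]$, and the remaining intervals have mass $o(L)$. So the comparison (3.4) applies to both. Call the new expectation $y(L)$.

Call an interval an *opener* if its left endpoint lies in no interval starting further left. Then $N$ is the number of openers, and
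$$\vartheta^N=\sum_{T\subset\{\text{openers}\}}(\vartheta-1)^{|T|}.$$
Put $v(t)=ze^{-zH(t)}$ and $u(t)=Q(2R<t)\,v(t)$. Mecke's formula gives
$$y(L)=1+\sum_{n\ge1}(\vartheta-1)^n\int_{0<x_1<\dots<x_n<L}v(x_1)\prod_{k=2}^nu(x_k-x_{k-1})\,dx_1\cdots dx_n.$$
Writing hats for Laplace transforms, we obtain for $s>0$
$$\int_0^\infty e^{-sL}\big(y(L)-1\big)\,dL=\frac{(\vartheta-1)\hat v(s)}s\sum_{n\ge0}\big((\vartheta-1)\hat u(s)\big)^n.$$

We have $\varphi(z)>0$ if and only if this is infinite for some $s>0$. That happens if and only if $(\vartheta-1)\int_0^\infty u>1$.

Finally, $H'(t)=Q(2R\ge t)$ almost everywhere and $H(\infty)=\infty$. Hence
$$\int_0^\infty u(t)\,dt=z\int_0^\infty e^{-zH(t)}dt-1.$$
The formula for $z_c$ now follows from (5.1). ∎
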